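\documentclass[12pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\allowdisplaybreaks
\newtheorem{thm}{Theorem}
\newtheorem{prp}{Proposition}
\newtheorem{lem}{Lemma}
\newcommand{\E}{\mathsf{E}}
\newcommand{\Fm}{F^{\min}}
\newcommand{\nm}{n^{\max}}
\newcommand{\Qb}{Q^{*}}
\newcommand{\Hs}{\mathcal{H}}
\newcommand{\Fs}{\mathcal{F}}
\newcommand{\Capa}{\mathrm{Cap}}

\begin{document}
\title{Capacity of Long Freeways under Stochastic Incidents:\\ A Phase Transition in the Merge Priority}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This article determines how much traffic a long freeway can sustain when incidents occur and clear at random. We consider the stochastic switching cell transmission model with a chain of on- and off-ramps. The answer depends on whether the share $\alpha$ of a congested merge that goes to the on-ramp is smaller than the fraction $1-\beta$ of traffic that exits at each off-ramp. If $\alpha\ge1-\beta$, then the capacity of the freeway tends, as its length grows, to the capacity of a section \emph{during} an incident, however rare the incidents are. For a fixed demand and a small incident rate $\lambda$, we locate the length at which stability is lost. It is $\ln(1/\lambda)/\ln\rho+O(1)$, with an explicit $\rho$, if $\alpha>1-\beta$, and of order $\lambda^{-2}$ if $\alpha=1-\beta$. If $\alpha<1-\beta$, stability is never lost. We also show that, for arbitrary inflows and exit fractions, giving priority to the mainline stabilizes an explicit polyhedron of demands, with queue bounds independent of the length. No controller can raise the constraints of this polyhedron by more than $O(\lambda)$, even if it foresees the incidents.
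\end{abstract}

\section{Introduction}

Incidents take away only a small part of the time-average capacity of a freeway section. Their queues, however, spill back through upstream sections and delay vehicles that would never have reached the incident. An operator therefore needs to know how much demand a whole corridor can carry, and how much of the loss can be recovered by control.

Jin and Amin \cite{JA} formulated this as a stability problem for the cell transmission model (CTM, \cite{D94}) with Markovian capacities, which they call the SS-CTM. They gave a necessary condition and a sufficient condition for bounded queues. Jin, Kurzhanskiy and Amin \cite{JKA} used a sufficient condition to choose which on-ramps to meter. Tang and Jin \cite{TJ} obtained stability conditions and control laws for single-origin networks. These criteria are evaluated for one instance at a time, by optimization over the modes and over an invariant set. They do not show how the sustainable demand depends on the length of the corridor, or how far a metering rule is from optimal on a long corridor with finite storage.

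Two known facts suggest that length should be harmless. Without incidents, the CTM serves every feasible demand without metering \cite{Gomes}. Without ramps, a line of queues with blocking and light-tailed service times keeps a positive throughput as it grows \cite{Martin}. We show that incidents and ramps together behave differently.

The closest earlier idea is Daganzo's theory of gridlock \cite{D96}. He found that a congested \emph{ring} freeway can choke itself when its on-ramps receive too large a share of the merges relative to the exit fraction; see also \cite{D11,WJin}. The comparison of these two numbers comes from his work. Related deterministic studies describe how flows change along a queue that covers several ramps \cite{LL,ALC}. Our freeway is open and its demand is feasible, so the jam caused by any single incident eventually disappears. What matters is how long this takes, compared with the time between incidents.

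Our model (Section~\ref{sec:model}) is the SS-CTM with explicit on-ramp queues and Daganzo's merge rule \cite{D95}. A queued ramp is entitled to a share $\alpha$ of the merge, and a fraction $1-\beta$ of the traffic exits after each cell. Ramp priority, as assumed in \cite{JA}, is the case $\alpha=1$, and our results for this case also hold for the equations of \cite{JA} as written. The main results (Section~\ref{sec:results}) are summarized below. Here $F$ is the normal capacity, $\Fm$ is the capacity during an incident, and $\lambda$ is the incident rate per cell, which is taken small in the last column.

\begin{center}
\begin{tabular}{|c|c|c|}\hline
Ramp share & Capacity of a long freeway & Length at which a demand\\
 & (Theorem~\ref{thm:cap}) & $q\in(\Fm,F)$ becomes unstable\\
 & & (Theorem~\ref{thm:len})\\ \hline
$\alpha>1-\beta$ & tends to $\Fm$ & $\ln(1/\lambda)/\ln\rho+O(1)$\\
$\alpha=1-\beta$ & tends to $\Fm$ & $\Theta(\lambda^{-2})$\\
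$\alpha<1-\beta$ & $F-O(\lambda)$ at every length & never\\ \hline
\end{tabular}
\end{center}

In the first regime, each ramp multiplies the duration of a jam by a factor $\rho>1$. We identify $\rho$ exactly by proving a necessary condition and a sufficient condition that contain the same factor (Propositions~\ref{prp:nec} and~\ref{prp:suf}). In the second regime, short jams shrink, while long jams grow by absorbing further incidents. This resembles nucleation in bootstrap percolation \cite{AL}, which guided our proof. The third regime follows from Theorem~\ref{thm:pri}, which treats arbitrary inflows and exit fractions and shows that mainline priority is nearly optimal among all controls. To our knowledge, the collapse of capacity and the two length scales have not been established before.

Section~\ref{sec:practice} discusses consequences for traffic management. The proofs are collected in the Appendix.

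\section{Cell Transmission Model with Incidents and Ramp Queues}\label{sec:model}

This section describes the incident process and the traffic dynamics, and then defines stability and capacity.

\subsection{Incident model}

The freeway has $K$ cells of unit length, numbered in the direction of travel. A subset $\Hs$ of the cells are \emph{hotspots}. The capacities $F_k(t)$, $k\in\Hs$, are independent two-state Markov chains that jump from $F$ to $\Fm$ at rate $\lambda>0$ and back at rate $\mu>0$, where $0<\Fm<F$. The other cells have constant capacity $F$. We write
\[
p=\frac{\lambda}{\lambda+\mu},\qquad \Delta=F-\Fm ,
\]
and let $\Fs_t$ be the history of the capacities up to time $t$.

\subsection{Traffic flow and merging}

Cell $k$ has density $n_k\in[0,\nm]$ and discharges at rate $x_k$. A fraction $\beta_k\in(0,1)$ of this flow continues to cell $k+1$, and the rest exits. Vehicles arrive at a constant rate $r_k$ at the on-ramp of cell $k$, wait in a queue $Q_k\ge0$, and enter at rate $u_k$. The on-ramp of cell 1 is the upstream entrance. The sending flow, the receiving flow and the ramp demand are
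\[
S_k=\min\{vn_k,F_k(t)\},\qquad R_k=w(\nm-n_k),\qquad D_k=r_k+\nu Q_k,
\]
where $v,w,\nu>0$. As usual, we assume $F\le vw\nm/(v+w)$. Given the \emph{ramp share} $\alpha\in[0,1]$, the flows into cell $k\ge2$ are
\begin{equation}\label{eq:merge}
\begin{aligned}
u_k&=\min\big\{D_k,\ \max\{\alpha R_k,\ R_k-\beta_{k-1}S_{k-1}\}\big\},\\
\beta_{k-1}x_{k-1}&=\min\big\{\beta_{k-1}S_{k-1},\ \max\{(1-\alpha)R_k,\ R_k-D_k\}\big\}.
\end{aligned}
\end{equation}
At the two ends, $u_1=\min\{D_1,R_1\}$ and $x_K=S_K$. The total inflow of cell $k$ is $J_k=\beta_{k-1}x_{k-1}+u_k$, with $J_1=u_1$, and conservation gives
\begin{equation}\label{eq:cons}
\dot n_k=J_k-x_k,\qquad \dot Q_k=r_k-u_k .
\end{equation}
The right-hand sides are Lipschitz in the state, so the solution is unique. For $k\ge2$, \eqref{eq:merge} gives $J_k=\min\{R_k,\beta_{k-1}S_{k-1}+D_k\}$. Hence, with $\Qb=w\nm/\nu$,
\begin{equation}\label{eq:busy}
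Q_k>\Qb\quad\Longrightarrow\quad J_k=R_k\ \text{ and }\ u_k\ge\alpha J_k .
\end{equation}
The choice $\alpha=0$ is \emph{mainline priority}: a ramp meter admits only what the mainline leaves unused.

We call nonnegative flows $x_k(t),u_k(t)$ \emph{admissible} if they satisfy \eqref{eq:cons}, $0\le n_k\le\nm$, $Q_k\ge0$ and $x_k\le F_k(t)$. Admissible flows need not obey \eqref{eq:merge}. They may result from any control, including one that knows the future.

\subsection{Further definitions}

The \emph{nominal flows} are $q_1=r_1$ and $q_k=\beta_{k-1}q_{k-1}+r_k$. The traffic waiting to enter cell $k$ is $B_1=Q_1$ and $B_k=Q_k+\beta_{k-1}(B_{k-1}+n_{k-1})$. With $|Q|=\sum_kQ_k$, we have
\begin{equation}\label{eq:work}
\dot B_k=q_k-J_k,\qquad \dot B_k+\dot n_k=q_k-x_k,\qquad Q_k\le B_k\le|Q|+K\nm .
\end{equation}

The freeway is \emph{stable} if, for every initial state, $\sup_t\E\, e^{\theta|Q(t)|}<\infty$ for some $\theta>0$. It is \emph{unstable} if, for every initial state, $\liminf_{t\to\infty}|Q(t)|/t>0$ almost surely. The definition of stability in \cite{JA} uses time averages and fixes $\theta=1$. An unstable freeway also fails that definition.

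A freeway is \emph{uniform with demand $q>0$} if $\beta_k=\beta$ for all $k$, $r_1=q$, and $r_k=r:=(1-\beta)q$ for $k\ge2$. Then every cell has nominal flow $q$. Its \emph{capacity} is
\[
\Capa_K=\sup\{q:\text{the uniform freeway with $K$ cells and demand $q$ is stable}\}.
\]
If $\Hs\ne\emptyset$, every $q\ge F$ is unstable by \eqref{eq:work}, so we consider $q<F$. We set
\begin{equation}\label{eq:rho}
\delta=F-q,\qquad \kappa=\frac{1-\alpha}{\beta},\qquad
\rho=\frac{\alpha F-\kappa r}{\alpha F-r}=1+\frac{(1-\kappa)r}{\alpha F-r}.
\end{equation}
The factor $\rho$ is used only for $\alpha\ge1-\beta$. It equals $1$ if $\alpha=1-\beta$. If $\alpha>1-\beta$, it exceeds $1$ and increases with $q$.

\section{Stability of Long Freeways}\label{sec:results}

We first state the results and then apply them to an example.

\subsection{Main results}

To see where $\rho$ comes from, let $\alpha=1$ and suppose that a cell is blocked for a long time $T$. Its ramp accumulates $rT$ vehicles. After the blockage ends, this queue takes the entire merge for a further time $rT/(F-r)$. The cell upstream is thus blocked for $TF/(F-r)=\rho T$. The same happens at the next ramp, and so on.

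Our necessary condition follows this growth while accounting for the storage in the cells. Let $\alpha>1-\beta$ and $\Fm<q<F$, and put
\[
H=\nm+\Qb,\qquad \sigma^*=q-\frac r\alpha,\qquad
\sigma_j=\min\{(q-\Fm)\beta^{-j},\sigma^*\},\qquad W(T)=\frac{e^{\mu T}}{p\mu}.
\]
For a chosen $T_0>0$, set $a_0=0$ and
\begin{equation}\label{eq:rec}
a_{j+1}=a_j+\frac H{\sigma_j},\qquad
T_{j+1}=\Big(T_j-\frac H{\sigma_j}\Big)\frac{\sigma_j/\beta+\delta}{\sigma_{j+1}+\delta}.
\end{equation}
The last fraction is at least $1$, and it equals $\rho$ once $\sigma_j=\sigma^*$.

\begin{prp}[Necessary condition]\label{prp:nec}
Consider a uniform freeway with $\alpha>1-\beta$, $\Fm<q<F$ and $K\in\Hs$. If, for some $T_0>0$ and some $j\le K-1$,
\begin{equation}\label{eq:nec}
\sigma_jT_j>\delta\big(a_j+W(T_0)\big),
\end{equation}
then the freeway is unstable. The same holds for all admissible flows such that $u_k\ge\alpha J_k$ whenever $Q_k>\Qb$ and $k\ge2$.
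\end{prp}

The left side of \eqref{eq:nec} is the backlog that an incident of duration $T_0$ creates $j$ cells upstream. The right side bounds the expected backlog that can be cleared between two such events.

\begin{prp}[Sufficient condition]\label{prp:suf}
A uniform freeway with $\alpha\ge1-\beta$ is stable if $q<\Fm$, or if $q<F$ and
\begin{equation}\label{eq:suf}
q+p\Delta\sum_{k\in\Hs}\rho^{\,k-1}<F .
\end{equation}
\end{prp}

Condition \eqref{eq:suf} is an average-capacity condition in which the mean loss $p\Delta$ of a hotspot is multiplied by $\rho$ for every merge upstream of it.

We now state the two main theorems. In both, the freeway is uniform and every cell is a hotspot.

\begin{thm}[Capacity of a long freeway]\label{thm:cap}
Fix all parameters other than $K$ and $q$.
\begin{enumerate}[(i)]
\item If $\alpha\ge1-\beta$, then $\lim_{K\to\infty}\Capa_K=\Fm$. If $\alpha>1-\beta$, then $0\le\Capa_K-\Fm=O(1/K)$.
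\item If $\alpha<1-\beta$, then for every $K$,
\begin{equation}\label{eq:Minf}
\Capa_K\ \ge\ \sum_{j=0}^\infty p(1-p)^j\min\{F,\kappa^j\Fm\}\ >\ \Fm .
\end{equation}
\end{enumerate}
\end{thm}

Thus, for every $\lambda$ and $\mu$, arbitrarily long freeways sustain a fixed demand above the worst-case capacity if and only if $\alpha<1-\beta$. The sum in \eqref{eq:Minf} is at least $F-p\sum_j(F-\kappa^j\Fm)_+=F-O(\lambda)$.

\begin{thm}[Critical length]\label{thm:len}
Fix $q\in(\Fm,F)$ and all parameters other than $K$ and $\lambda$. There exist $c,C,\lambda_0>0$ such that the following holds for all $\lambda\le\lambda_0$.
\begin{enumerate}[(i)]
\item If $\alpha>1-\beta$, the freeway is stable when $\lambda\rho^K\le c$ and unstable when $\lambda\rho^K\ge C$.
\item If $\alpha=1-\beta$, the freeway is stable when $K\le c\lambda^{-2}$ and unstable when $K\ge C\lambda^{-2}$.
\item If $\alpha<1-\beta$, the freeway is stable for every $K$.
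\end{enumerate}
\end{thm}

Part (i) leaves undecided only a bounded number of values of $K$. Both it and the case $\alpha>1-\beta$ of Theorem~\ref{thm:cap} remain true if cell $K$ is the only hotspot.

Part (ii) is a collective effect. Indeed, when $\alpha=1-\beta$ and there is one hotspot, Proposition~\ref{prp:suf} gives stability for all $K$ and all $q<F-p\Delta$. With many hotspots, a jam of duration $T$ loses a constant amount of time in each cell and gains an amount of order $\lambda T$ from the incidents that it meets. It therefore grows if $T$ exceeds a multiple of $1/\lambda$. Such a jam arises with probability $e^{-\Theta(1/\lambda)}$, and it is then amplified by $e^{\Theta(\lambda K)}$. The two effects balance when $K$ is of order $\lambda^{-2}$.

The last result concerns general freeways. Let $\kappa_k=(1-\alpha)/\beta_k$ and define
\begin{equation}\label{eq:M}
M_k(\alpha)=\E\Big[\min_{k\le j\le K}\kappa_k\kappa_{k+1}\cdots\kappa_{j-1}F_j\Big],
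\end{equation}
where the capacities have their stationary law and an empty product is $1$.

\begin{thm}[Near-optimality of mainline priority]\label{thm:pri}
Let $K$, $\Hs$ and the inflows $r_k$ be arbitrary, and let $\beta_k\le\bar\beta<1$ for all $k$.
\begin{enumerate}[(i)]
\item Suppose that $\alpha<1-\bar\beta$ and $q_k\le M_k(\alpha)-\varepsilon$ for all $k$, where $\varepsilon>0$. Then the freeway is stable. If it starts empty, then $\E\,e^{\theta Q_k(t)}\le C$ for all $k$ and $t$, with $\theta>0$ and $C$ independent of $K$.
\item Let $m=\lceil\ln(F/\Fm)/\ln(1/\bar\beta)\rceil$. If, for some $k$,
\[
q_k>M_k(0)+2m^2\nm(F/\Fm)\,\lambda ,
\]
then all admissible flows are unstable.
\end{enumerate}
\end{thm}

The conditions $q_k<M_k(0)$ are linear in the inflows. The gap between (i), taken at $\alpha=0$, and (ii) does not depend on $K$ or $\mu$. In particular, it vanishes when incidents become long and infrequent with $p$ fixed.

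\subsection{Example: a corridor with one hotspot}

We take the flow parameters of the example in \cite{JA}: one-mile cells, $v=60$ mi/hr, $w=20$ mi/hr, $\nm=400$ veh/mi, $F=6000$ veh/hr, $\Fm=3000$ veh/hr, $\beta=0.75$ and $\mu=1$ per hour. Only the last cell has incidents, at rate $\lambda=0.01$ per hour. Its average capacity is about $5970$ veh/hr. Let $q=5000$ veh/hr.

\emph{1) Ramp priority.} We use the equations of \cite{JA}, for which $\alpha=1$ and $H=400$ (Appendix~\ref{app:orig}). Here $r=1250$, $\delta=1000$ and $\rho=24/19$. Condition \eqref{eq:suf} reads $29.71\rho^{K-1}<1000$ after rounding up, and it holds for $K\le16$.

For the necessary condition, take $T_0=2$ hr. Then $\sigma_j=\sigma^*=3750$ for $j\ge3$, and \eqref{eq:rec} gives $T_j\approx0.512+1.346\rho^{j-3}$ for these $j$. Thus $T_{25}>230$, $a_{25}<3$ and $W(2)<747$. Since $3750\times230>1000\times750$, condition \eqref{eq:nec} holds. The corridor is stable up to 16 miles and unstable from 26 miles on, although the demand is below $84\%$ of the smallest average capacity.

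\emph{2) Mainline priority.} Now let $\alpha=0$ in \eqref{eq:merge}, and let \emph{every} cell be a hotspot. By \eqref{eq:Minf}, the capacity exceeds $5944$ veh/hr at every length. No control can exceed the average capacity, which is below $5971$ veh/hr.

\section{Implications for Traffic Management}\label{sec:practice}

We draw three conclusions: on the length of a corridor, on incident frequency, and on the choice of actuator.

\subsection{Capacity as a function of length}

Let $\alpha>1-\beta$, and let $\lambda\to0$ and $K\to\infty$ with $K/\ln(1/\lambda)\to\xi\in(0,\infty)$. The constant $C$ in Theorem~\ref{thm:len}(i) is uniform over demands bounded away from $\Fm$ (Appendix~\ref{app:main}), and $\rho$ increases with $q$. Solving $\rho=e^{1/\xi}$ for $q$ therefore gives
\[
\Capa_K\ \longrightarrow\ \max\Big\{\Fm,\ \min\Big\{F,\ \frac{\alpha F}{1-\beta}\cdot\frac{e^{1/\xi}-1}{e^{1/\xi}-\kappa}\Big\}\Big\}.
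\]
The whole fall from $F$ to $\Fm$ takes place at lengths of order $\ln(1/\lambda)$. The limit does not involve the jam density or the wave speeds.

\subsection{Reducing the incident rate}

When $\alpha>1-\beta$, the critical length grows only logarithmically in $1/\lambda$. With the parameters of the example, each factor of ten in the incident rate is asymptotically worth $\ln10/\ln\rho\approx10$ miles. On a long corridor, prevention is therefore a weak substitute for changing the merges.

\subsection{Where to intervene}

Proposition~\ref{prp:nec} uses no fundamental diagram. It remains valid with capacity drop and with any control of mainline speeds, as long as queued ramps keep their share. Preventing the collapse requires reducing that share. Theorem~\ref{thm:pri} shows that a local rule is enough. The rule needs no incident detection, no knowledge of $\lambda$ or $\mu$, and no coordination between ramps. It does not starve the ramps, whose queues have exponential tails uniformly along the corridor.

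\section{Concluding Remarks}

We have shown that the capacity of a long incident-prone freeway has a phase transition at $\alpha=1-\beta$, and we have determined the critical length in all three regimes. We have also shown that mainline priority is within $O(\lambda)$ of optimal at every length.

Our stability results assume that a ramp with a long queue can fill any free space at its merge, and that incidents leave some capacity. Finite ramp capacities and full closures remain to be treated. It is also open whether the threshold in Theorem~\ref{thm:len}(ii) has a sharp constant, and what replaces the condition $\alpha<1-\beta$ in networks with branches and cycles.

\appendix
\section*{Appendix: Proofs}
\setcounter{subsection}{0}
\renewcommand{\thesubsection}{\Alph{subsection}}

Differential relations hold for almost every time. The freeway is uniform, except in Appendix~\ref{app:pri} and in \eqref{eq:ell} below.

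\subsection{Proof of Proposition~\ref{prp:nec}}

In this subsection $\alpha\ge1-\beta$, and the flows are admissible and satisfy $u_k\ge\alpha J_k$ whenever $Q_k>\Qb$ and $k\ge2$. Choose any time as the origin, and define
\[
Y_k(s,t)=\int_s^t(q-x_k),\qquad V_k(t)=\max_{0\le s\le t}Y_k(s,t),\qquad z_k=u_k-\alpha J_k .
\]
The function $V_k$ is nonnegative and decreases at rate at most $\delta$. We say that cell $k$ has a \emph{$(\sigma,a,T)$-jam} if $V_k(t)\ge\sigma(t-a)$ for $0\le t\le a+T$.

\begin{lem}\label{lem:merge}
For $k\ge2$ and $t\ge0$, there is $\tau\in[0,t]$ such that $Q_k>\Qb$ on $(\tau,t]$ and
\begin{equation}\label{eq:key}
\beta V_{k-1}(t)\ge(1-\alpha)V_k(t)+\alpha V_k(\tau)+\alpha\sigma^*(t-\tau)+\int_\tau^tz_k-H ,
\end{equation}
where $\sigma^*=q-r/\alpha\ge0$. The integrand $z_k$ is nonnegative on $(\tau,t]$.
\end{lem}

\begin{proof}
By \eqref{eq:cons}, and since $\alpha\sigma^*=(\alpha+\beta-1)q$,
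\begin{align}
\beta(q-x_{k-1})&=(q-x_k)-\dot n_k-\dot Q_k\label{eq:id1}\\
&=(1-\alpha)(q-x_k-\dot n_k)+\alpha\sigma^*+z_k .\label{eq:id2}
\end{align}
Let $s$ minimize $Y_k(0,\cdot)$ on $[0,t]$, so that $V_k=Y_k(s,\cdot)$ on $[s,t]$. Let $\tau$ be the last time in $[s,t]$ at which $Q_k\le\Qb$, with $\tau=s$ if there is none. Then $Q_k(\tau)-Q_k(s)\le\Qb$. Integrate \eqref{eq:id1} over $[s,\tau]$ and \eqref{eq:id2} over $[\tau,t]$. The density terms add up to $n_k(s)-\alpha n_k(\tau)-(1-\alpha)n_k(t)\ge-\nm$. Since $V_{k-1}(t)\ge Y_{k-1}(s,t)$, we obtain \eqref{eq:key}.
\end{proof}

Call a time a \emph{trigger} if $F_K=\Fm$ during the following $T_0$ units of time.

\begin{lem}\label{lem:renew}
Let $K\in\Hs$. Fix a cell $k$ and constants $\sigma,T>0$, $a\ge0$ and $\eta\in[0,1)$ with $a+T\ge T_0$. Suppose that, whenever the origin is placed at a trigger, cell $k$ has a $(\sigma,a,T)$-jam with probability at least $1-\eta$, given the whole path of $F_K$ and the history before the origin. If
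\[
\big(\sigma-\eta(\sigma+\delta)\big)T>\delta\big(a+W(T_0)\big),
\]
then the freeway is unstable.
\end{lem}

\begin{proof}
Divide time into cycles. A cycle consists of the wait for the next trigger, followed by a period of length $a+T$. The ends of the cycles are stopping times of $F_K$. An incident lasts at least $T_0$ with probability $e^{-\mu T_0}$. By Wald's identity, the conditional mean of each wait is at most $e^{\mu T_0}(1/\lambda+1/\mu)=W(T_0)$. The conditional variances are bounded.

During a wait, $Y_k$ decreases at rate at most $\delta$. Now place the origin at the trigger. If the jam occurs, then $V_k>0$ on $(a,a+T]$, so $Y_k(0,\cdot)$ attains its minimum over $[0,a+T]$ in $[0,a]$. Hence $Y_k(0,a+T)\ge\sigma T-\delta a$. In any case, $Y_k(0,a+T)\ge-\delta(a+T)$.

By the strong law for martingale differences, the long-run average wait is at most $W(T_0)$, the $i$th wait is $o(i)$, and the long-run frequency of jams is at least $1-\eta$. Thus $\liminf_t t^{-1}\int_0^t(q-x_k)>0$ almost surely, and \eqref{eq:work} gives instability.
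\end{proof}

Place the origin at a trigger. Cell $K$ then has a $(\sigma_0,0,T_0)$-jam. We show by induction that cell $K-i$ has a $(\sigma_i,a_i,T_i)$-jam for $i\le j$. Note that \eqref{eq:nec} forces $T_i>H/\sigma_i$ for $i<j$.

Suppose that cell $k=K-i$ has such a jam. Since $\sigma_i\le\sigma^*$, \eqref{eq:key} gives $\beta V_{k-1}(t)\ge\sigma_i(t-a_i)-H$, that is,
\[
V_{k-1}(t)\ge(\sigma_i/\beta)(t-a_{i+1}),\qquad t\le a_i+T_i .
\]
As $V_{k-1}\ge0$ and $\sigma_{i+1}\le\sigma_i/\beta$, we have $V_{k-1}(t)\ge\sigma_{i+1}(t-a_{i+1})$ for these $t$. Put $T'=T_i-H/\sigma_i$. For later $t$,
\[
V_{k-1}(t)\ge\sigma_iT'/\beta-\delta(t-a_{i+1}-T').
\]
This is at least $\sigma_{i+1}(t-a_{i+1})$ as long as $t-a_{i+1}\le T_{i+1}$, which completes the induction. The sums $a_i+T_i$ are nondecreasing, so Lemma~\ref{lem:renew} applies with $\eta=0$. \qed

\subsection{Proof of Proposition~\ref{prp:suf}}\label{app:suf}

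We measure all losses relative to $F$. Put
\[
d_k=F-F_k,\qquad \ell_k=(F-R_k)_+,\qquad
b_{k}=\Big(F-\frac{R_{k+1}-\min\{D_{k+1},\alpha R_{k+1}\}}{\beta_{k}}\Big)_+,
\]
with $b_K=0$, and let $e_k=\max\{d_k,b_k\}$. These quantities lie in $[0,F]$. Where $\ell_k>0$, we have $n_k>\nm-F/w\ge F/v$. There $x_k=F-e_k$ and $J_k\le R_k=F-\ell_k$. At almost every time with $\ell_k=0$, we have $\dot\ell_k=0$. Hence, on any freeway,
\begin{equation}\label{eq:ell}
\dot\ell_k\le w(e_k-\ell_k).
\end{equation}

We say that a bounded adapted process $Z$ has \emph{eventual mean below $z$} if there are $\varepsilon>0$ and $t_0$ such that $\E[Z(t)\mid\Fs_s]\le z-2\varepsilon$ whenever $t-s\ge t_0$.

\begin{lem}\label{lem:exp}
For such a process there are $\theta_0>0$ and $C$, depending only on $\varepsilon$, $t_0$ and the bound on $|Z-z|$, such that
\[
\E\exp\Big(\theta\int_s^t(Z-z+\varepsilon)\Big)\le C,\qquad 0\le s\le t,\quad 0\le\theta\le\theta_0 .
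\]
\end{lem}

\begin{proof}
For a large fixed $T$, the bounded variable $X=\int_s^{s+T}(Z-z+\varepsilon)$ satisfies $\E[X\mid\Fs_s]\le-\varepsilon T/2$ for all $s$. Since $e^x\le1+x+x^2$ for $|x|\le1$, we get $\E[e^{\theta X}\mid\Fs_s]\le1$ for small $\theta$. Apply this to consecutive intervals of length $T$. The remaining interval contributes a bounded factor.
\end{proof}

The next criterion combines this bound with the usual representation of a queue as a supremum over its past \cite{Loynes}.

\begin{lem}\label{lem:crit}
Let $\alpha\ge1-\beta$. Suppose that $Z$ has eventual mean below $\delta$ and that, for a constant $C$ and all $k$ and $s\le t$,
\begin{equation}\label{eq:crit}
\int_s^t\ell_k\le\int_s^tZ+C\Big(1+\sum_{j>k}Q_j(s)\Big).
\end{equation}
Then the freeway is stable.
\end{lem}

\begin{proof}
When $Q_k>\Qb$, \eqref{eq:busy} and $r\le\alpha q$ give $\dot Q_k\le\alpha(\ell_k-\delta)$ for $k\ge2$, and $\dot Q_1\le\ell_1-\delta$. Considering the last time at which $Q_k\le\Qb$, we obtain
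\[
Q_k(t)\le\max\{\Qb,Q_k(0)\}+\sup_{0\le s\le t}X(s),\qquad
X(s)=\int_s^t(Z-\delta)+C\Big(1+\sum_{j>k}Q_j(s)\Big).
\]
We use downward induction on $k$. Suppose that each $Q_j$ with $j>k$ has an exponential moment bounded uniformly in time. By H\"older's inequality and Lemma~\ref{lem:exp}, $\E e^{\theta X(s)}\le C'e^{-\theta\varepsilon(t-s)}$ for small $\theta>0$. The function $X$ has a deterministic Lipschitz constant. Up to an additive constant, its supremum is therefore the maximum over the points $s=(t-i)_+$, $i=0,1,\dots,\lceil t\rceil$. Summing over these points gives $\sup_t\E e^{\theta Q_k(t)}<\infty$. A last application of H\"older's inequality proves stability.
\end{proof}

Let $\gamma=(1-\kappa)F/(\alpha F-r)\ge0$. We claim that
\begin{equation}\label{eq:tri}
b_{k-1}\le\rho\,\ell_k+\gamma(u_k-r),\qquad k\ge2 .
\end{equation}
Put $R=F-\ell_k\le R_k$ and $u=\min\{D_k,\alpha R\}\le u_k$. Since $b_{k-1}$ is nonincreasing in $R_k$, it suffices to prove
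\[
\big(F-(R-u)/\beta\big)_+\le\rho(F-R)+\gamma(u-r).
\]
We have $D_k\ge r$ and $\alpha>r/F$, so $rR/F\le u\le\alpha R$. Thus $(R,u)$ lies in the triangle with vertices $(0,0)$, $(F,r)$ and $(F,\alpha F)$. At these vertices the two sides are equal, with values $F$, $0$ and $(1-\kappa)F$. The left side is convex and the right side is affine, which proves \eqref{eq:tri}.

Since $e_k\le d_k+b_k$ and $u_k-r=-\dot Q_k$, inequalities \eqref{eq:ell} and \eqref{eq:tri} give
\[
\int_s^t\ell_k\le\int_s^td_k+\rho\int_s^t\ell_{k+1}+\gamma Q_{k+1}(s)+\frac Fw ,
\]
where the terms with index $K+1$ are absent. Iterating and using $\rho\ge1$, we obtain \eqref{eq:crit} with $Z=\sum_j\rho^{j-1}d_j$. Under \eqref{eq:suf}, this process has eventual mean below $\delta$.

If $q<\Fm$, repeat the argument with $\Fm$ in place of $F$ in the definitions of $\ell_k$, $b_k$, $\delta$, $\rho$ and $\gamma$, and with $d_k=0$. Where $\ell_k>0$ we now have $x_k\ge\Fm-e_k$, which is enough for \eqref{eq:ell}. We obtain \eqref{eq:crit} with $Z=0$. \qed

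\subsection{Instability at the critical share}

\begin{lem}\label{lem:critun}
Let $\alpha=1-\beta$, let every cell be a hotspot, and let $\sigma>0$. There is a constant $C$, independent of $K$, $\lambda$ and $q$, such that the freeway is unstable whenever $\Fm+6\sigma\le q<F$ and $K\ge C/p^2$.
\end{lem}

\begin{proof}
Here $\sigma^*=0$. When $Q_k>\Qb$, \eqref{eq:busy} gives $z_k=\beta(R_k-x_{k-1})\ge0$. So \eqref{eq:key} becomes
\begin{equation}\label{eq:keyc}
V_{k-1}(t)\ge V_k(t)+\frac\alpha\beta V_k(\tau)+\int_\tau^t(R_k-x_{k-1})-\frac H\beta .
\end{equation}
Place the origin at a trigger, and condition as in Lemma~\ref{lem:renew}. The capacities of cells $1,\dots,K-1$ remain independent Markov chains.

\emph{1) Slots.} Let $h=\sigma/(w^2\nm)$, so that each $R_k$ changes by at most $\sigma$ in time $h$. Fix a cell $k\ge2$ and a deterministic interval $I$ of length $T/2$. Cut $I$ into slots of length $h$, discarding the remainder. A slot is \emph{open} if $R_k>\Fm+2\sigma$ at its start. On an open slot, $R_k\ge\Fm+\sigma$. On any other slot, $q-R_k\ge3\sigma$. At all times, $q-R_k\ge-w\nm$.

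Put $c_1=\sigma/(4h(3\sigma+w\nm))$ and assume $c_1T\ge1$. If fewer than $c_1T$ slots are open, then
\begin{equation}\label{eq:few}
\int_I(q-R_k)\ge\tfrac32\sigma T-(3\sigma+w\nm)(c_1T+1)h\ge\sigma T .
\end{equation}

An open slot is \emph{hit} if $F_{k-1}=\Fm$ throughout its second half. Given the past at the start of the slot, this has probability at least $c_2p$, where $c_2=(1-e^{-\mu h/2})e^{-\mu h/2}$. Call $(k,I)$ \emph{bad} if at least $c_1T$ slots are open but fewer than $c_1c_2pT/2$ are hit. By comparison with independent trials and Chernoff's bound,
\begin{equation}\label{eq:bad}
\Pr\{(k,I)\text{ is bad}\}\le e^{-c_1c_2pT/8}.
\end{equation}
On the second half of a slot that is hit, $R_k-x_{k-1}\ge\sigma$.

\emph{2) One stage of growth.} Put $c_3=c_1c_2\sigma h/4$, $m=\lceil\alpha\sigma/(2c_3p)\rceil$ and $c_4=\alpha\sigma/(8F)$. Let $T_0=C_1/p$, where $C_1$ is independent of $p$ and so large that
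\begin{equation}\label{eq:T0}
c_1T_0\ge1,\qquad mH/\beta\le c_4\sigma T_0 .
\end{equation}
In particular, $\nm\le mH/\beta\le\sigma T_0/8$.

Suppose that cell $k>m$ has a $(\sigma,a,T)$-jam with $T\ge T_0$. Write $t^*=a+T$ and $I=[t^*-T/2,t^*]$. Suppose also that at most half of the pairs $(k-i,I)$, $0\le i<m$, are bad. We claim that cell $k-m$ has a $(\sigma,a',(1+c_4)T)$-jam, where $a'=a+mH/(\beta\sigma)$.

By \eqref{eq:keyc}, $V_{k-i}(t)\ge\sigma(t-a)-iH/\beta$ for $t\le t^*$. Moreover, $g_i=V_{k-i}(t^*)+iH/\beta$ is nondecreasing in $i$, and $g_0\ge\sigma T$. For a pair $(k-i,I)$ that is not bad, apply \eqref{eq:keyc} at time $t^*$. There are three cases.
\begin{enumerate}[(a)]
\item If $\tau\in I$, then $V_{k-i}(\tau)\ge\sigma T/4$, so $g_{i+1}\ge g_i+\alpha\sigma T/4$.
\item If $\tau\notin I$, then $J_{k-i}=R_{k-i}$ on $I$. If in addition fewer than $c_1T$ slots are open, then \eqref{eq:few} gives $\int_I(q-x_{k-i})\ge\sigma T-\nm$. Adding the bound on $V_{k-i}$ at the start of $I$ gives $g_i\ge\frac32\sigma T-\nm\ge\frac54\sigma T$.
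\item In the remaining case, the slots that are hit give $g_{i+1}\ge g_i+c_3pT$.
\end{enumerate}
Either (a) or (b) occurs at least once, or (c) occurs at least $m/2$ times. Hence $g_m\ge\sigma T+\alpha\sigma T/4$.

Thus $V_{k-m}(t)-\sigma(t-a')$ is nonnegative up to $t^*$ and at least $\alpha\sigma T/4$ at $t^*$. It decreases at rate at most $\sigma+\delta\le F$, so it stays nonnegative until $t^*+2c_4T$. Since $a'-a\le c_4T_0$ by \eqref{eq:T0}, the claim follows.

\emph{3) Iteration.} Cell $K$ has a $(\sigma,0,T_0)$-jam. Apply Step 2 for $N$ consecutive stages. The cells and intervals used are deterministic. By \eqref{eq:bad} and Markov's inequality, the probability that more than half of the pairs are bad in some stage is at most
\[
\sum_{i\ge0}2\exp\big(-c_1c_2C_1(1+c_4)^i/8\big).
\]
After increasing $C_1$, this is at most $\eta=\sigma/(4F)$. Outside this event, cell $K-Nm$ has a $(\sigma,a,T)$-jam with $a\le NT_0$ and $T=(1+c_4)^NT_0$. Lemma~\ref{lem:renew} applies if
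\[
\tfrac34\sigma(1+c_4)^NT_0>F\Big(NT_0+\frac{e^{\mu C_1/p}}{p\mu}\Big).
\]
This holds for $N=\lceil C_2/p\rceil$ with a large constant $C_2$. The argument uses $Nm+1=O(p^{-2})$ cells.
\end{proof}

\subsection{Stability at the critical share}

\begin{lem}\label{lem:critst}
Let $\alpha=1-\beta$ and $q<F$. There are $c,\lambda_0>0$ such that the freeway is stable whenever $\lambda\le\lambda_0$ and $K\le c\lambda^{-2}$.
\end{lem}

\begin{proof}
We use the notation of Appendix~\ref{app:suf} and verify \eqref{eq:crit}. Constants $C$ do not depend on $K$ or $\lambda$, while constants $C'$ may.

\emph{1) A merge that has been calm absorbs part of the next jam.} Put $\omega=\alpha\delta/4$. For $k\ge2$, the definitions give
\begin{equation}\label{eq:facts}
b_{k-1}\le\ell_k,\qquad
b_{k-1}=0\ \text{ if }\ \ell_k+\nu Q_k\le4\omega,\qquad
\dot Q_k\le\max\{-\nu Q_k,\ \alpha\ell_k-4\omega\}.
\end{equation}
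Here we used $r=\alpha q$ and $F-r=\beta F+4\omega$. Call cell $k$ \emph{calm} when $\ell_k\le\omega$ and $\nu Q_k\le2\omega$.

Suppose that it is calm at $t_1$ and that $b_{k-1}(t_2)>0$ for some $t_2>t_1$. Until $\ell_k$ exceeds $2\omega$, the queue does not increase and $b_{k-1}=0$. So $\ell_k$ must climb from $\omega$ to $2\omega$ before $t_2$, while $b_{k-1}=0$. By \eqref{eq:ell}, it does so at speed at most $wF$. Therefore
\begin{equation}\label{eq:erode}
\int_{t_1}^{t_2}(\ell_k-b_{k-1})\ge c_0:=\frac{\omega^2}{wF}.
\end{equation}
Considering the cases $\nu Q_k>2\omega$ and $\nu Q_k\le2\omega$ in \eqref{eq:facts}, we also get
\begin{equation}\label{eq:noncalm}
2\omega\,\mathbf 1\{\text{cell $k$ is not calm}\}\le3\ell_k-\dot Q_k .
\end{equation}

\emph{2) Averaging over a time of order $1/\lambda$.} Set
\[
h=\frac{\omega}{48},\qquad A=\ln\frac Fh,\qquad \zeta=\frac{c_0}{eF},\qquad L=\frac{\zeta\mu h}{4\Delta\lambda}.
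\]
Take $\lambda$ so small that $L\ge\max\{\zeta,2/\nu\}$. Fix $s\le t$. For a function $f$ on $[s,\infty)$, define
\[
\bar f(t')=\frac1L\int_s^{t'}e^{-(t'-t'')/L}f(t'')\,dt'',\qquad
Pf(t')=w\int_s^{t'}e^{-w(t'-t'')}f(t'')\,dt''.
\]
These two convolutions commute.

A \emph{storm} of cell $k\ge2$ is a maximal subinterval of $[s,t]$ on which the cell is not calm, provided its length is at least $L$. If $I$ is a storm with endpoints $t_1<t_2$, then \eqref{eq:noncalm} gives $2\omega|I|\le3\int_I\ell_k+Q_k(t_1)$. If $t_1>s$, then $Q_k(t_1)\le2\omega/\nu\le\omega|I|$. Hence $\int_I\ell_k\ge\omega|I|/3$ for every storm, except possibly one of length less than $Q_k(s)/\omega$. For all the others,
\[
\int_{t_1}^{t_2+L}(\bar\ell_k-2h)_+\ge(1-e^{-1})\int_I\ell_k-4h|I|\ge\frac{\omega|I|}{12}.
\]
Almost every point lies in at most two of the intervals $[t_1,t_2+L]$.

Let $\mathcal E_k$ be the set of times in $[s,t]$ that lie in $[s,s+(A+1)L]$, or in a storm, or at most $AL$ after a storm. Its measure is at most $(A+1)(L+\sum|I|)$. Therefore
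\begin{equation}\label{eq:E}
|\mathcal E_k|\le C\Big(L+Q_k(s)+\int_s^t(\bar\ell_k-2h)_+\Big).
\end{equation}

Suppose that $t'\in[s,t]\setminus\mathcal E_k$ and $\bar b_{k-1}(t')>h$. Since $Fe^{-A}=h$, there is $t_2\in[t'-AL,t']$ with $b_{k-1}(t_2)>0$. This time is not in a storm, so $[t_2-L,t_2]$ contains a calm time. By \eqref{eq:erode} and $b_{k-1}\le\ell_k$,
\begin{equation}\label{eq:gain}
\bar b_{k-1}(t')\le\bar\ell_k(t')-\frac{c_0e^{-A-1}}{L}=\bar\ell_k(t')-\frac{\zeta h}L .
\end{equation}

\emph{3) Comparison with a damped linear system.} Define $y_{K+1}=0$ and
\[
y_k=P\big[(1-\zeta/L)y_{k+1}+\bar d_k\big]\ge0,
\]
and put
\[
\Gamma_k=\int_s^t(\bar\ell_k-y_k-h)_+,\qquad \Upsilon=\sum_{j=1}^K\int_s^t(y_j-h)_+ .
\]
By \eqref{eq:ell}, $\bar\ell_k\le P(\bar d_k+\bar b_k)+\chi$, where $\chi\ge0$ accounts for $\ell_k(s)$ and has integral at most $F/w$. The kernel of $P$ has mass at most $1$. Jensen's inequality therefore gives $\Gamma_K\le F/w$ and, for $k<K$,
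\[
\Gamma_k\le\int_s^t\big(\bar b_k-(1-\zeta/L)y_{k+1}-h\big)_++\frac Fw .
\]
The integrand vanishes where $\bar b_k\le h$. Elsewhere, by \eqref{eq:gain} and $\bar b_k\le\bar\ell_{k+1}$, it is at most
\[
(\bar\ell_{k+1}-y_{k+1}-h)_++\frac\zeta L(y_{k+1}-h)_++\frac{\zeta h}L\mathbf 1_{\mathcal E_{k+1}} .
\]
Also $\int_s^t(\bar\ell_{j}-2h)_+\le\Gamma_{j}+\Upsilon$ for every $j$. With \eqref{eq:E}, this yields
\[
\Gamma_k+\Upsilon\le(1+C/L)(\Gamma_{k+1}+\Upsilon)+C\big(1+Q_{k+1}(s)\big).
\]
Iterate this inequality, and use $\int_s^t\ell_k=\int_s^t\bar\ell_k+L\bar\ell_k(t)$. We obtain
\[
\int_s^t\ell_k\le2h(t-s)+e^{CK/L}\,\Upsilon+C'\Big(1+\sum_{j>k}Q_j(s)\Big).
\]
Let $y_j^0$ be the process $y_j$ constructed with $s=0$. Then $y_j\le y_j^0$. So \eqref{eq:crit} holds with the bounded adapted process
\[
Z=2h+e^{CK/L}\sum_{j=1}^K(y_j^0-h)_+ .
\]

\emph{4) The linear system rarely exceeds $h$.} We can write $y_k^0(t)=\sum_{j\ge k}\int_0^tg_{j-k}(t-t')d_j(t')\,dt'$, where the kernels satisfy $0\le g_i\le1/L$ and $\sum_i\int g_i\le L/\zeta$. Let $y_k^\infty$ be the same expression for stationary capacities, integrated over the infinite past. The kernels are integrable and the capacity chains converge to equilibrium. Hence $\E[(y_k^0(t)-h)_+\mid\Fs_s]\to\E(y_k^\infty-h)_+$ uniformly as $t-s\to\infty$.

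Generate the incidents of a hotspot from Poisson arrivals of rate $\lambda$ with independent exponential durations $U$ of rate $\mu$, discarding arrivals that occur during an incident. Keeping all arrivals instead dominates $d_j/\Delta$ by the number of arrivals in progress. For a deterministic function $0\le\varphi\le\mu/2$, the exponential formula for Poisson processes gives
\begin{align*}
\ln\E\exp\Big(\int\varphi\,d_j/\Delta\Big)
&\le\lambda\int\E\Big[\exp\Big(\int_0^U\varphi(t+t')\,dt'\Big)-1\Big]dt\\
&\le\lambda\int\E\Big[\int_0^U\varphi(t+t')e^{\mu t'/2}dt'\Big]dt
=\frac{2\lambda}\mu\int\varphi .
\end{align*}
Take $\theta=\mu L/(2\Delta)$, and apply this to the functions $\theta\Delta g_i$. By independence and the choice of $L$,
\[
\ln\E e^{\theta y_k^\infty}\le\frac{\lambda L^2}\zeta=\frac{\theta h}2,\qquad\text{so}\qquad
\E(y_k^\infty-h)_+\le\theta^{-1}e^{-\theta h/2}.
\]
Both $L$ and $\theta$ are constant multiples of $1/\lambda$. If $K\le c\lambda^{-2}$ with $c$ small, then $CK/L\le\theta h/4$. The limiting conditional mean of $Z$ is then at most $2h+K\theta^{-1}e^{-\theta h/4}$, which is less than $\delta$ for small $\lambda$. Lemma~\ref{lem:crit} completes the proof.
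\end{proof}

\subsection{Proof of Theorem~\ref{thm:pri}}\label{app:pri}

\emph{(i)} We first bound the receiving flows from below, and then bound the queues.

\emph{1)} The definition of $b_k$ gives $F-e_k\ge\min\{F_k,\kappa_k(F-\ell_{k+1})\}$ for $k<K$, and $F-e_K=F_K$. At negative times, set $F_k=0$ and $\ell_k=e_k=F$. If the freeway starts empty, set instead $F_k=F$ and $\ell_k=e_k=0$.

Let $\tau_1,\dots,\tau_K$ be auxiliary independent exponential variables of rate $w$, and let $\E_\tau$ average over them only. By \eqref{eq:ell}, $\ell_k(t)\le\E_\tau e_k(t-\tau_k)$. Downward induction and the concavity of the minimum give
\[
R_k(t)\ge F-\ell_k(t)\ge G_k(t):=\E_\tau\Big[\min_{k\le j\le K}\kappa_k\cdots\kappa_{j-1}F_j(t-\tau_k-\dots-\tau_j)\Big].
\]
Different cells are independent, so sampling them at different times does not change their stationary joint law. Therefore $\E[G_k(t)\mid\Fs_s]\to M_k(\alpha)$ uniformly as $t-s\to\infty$.

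For an empty start, all capacities in $G_k$ are at least $\Fm$, and all $\kappa_i$ are at least $(1-\alpha)/\bar\beta>1$. Only a bounded number of indices $j$ can then affect the minimum, and the convergence is also uniform in $k$ and $K$.

Thus $Z_k=q_k-G_k$ has eventual mean below $0$, and Lemma~\ref{lem:exp} applies with $\varepsilon'=\varepsilon/4$. Put $\varepsilon''=(1-\bar\beta)\varepsilon'$ and
\[
\Xi_k(t)=\sup_{0\le s'\le s\le t}\Big[\int_{s'}^s(Z_k+\varepsilon')-\varepsilon''(t-s')\Big]\ge0 .
\]
Up to an additive constant, we may restrict $s$ and $s'$ to the points $(t-i)_+$ with integer $0\le i\le\lceil t\rceil$. Summing the bound of Lemma~\ref{lem:exp} over these pairs gives $\E e^{\theta_0\Xi_k(t)}\le C\sum_{i\ge0}(i+1)e^{-\theta_0\varepsilon''i}<\infty$. For an empty start, $\theta_0$ and this bound are independent of $k$ and $K$.

\emph{2)} Fix $k$ and $t$. Set $t_0=t$. For $0\le j<k$, let $t_{j+1}$ be the last time in $[0,t_j]$ at which $Q_{k-j}\le\Qb$, or $0$ if there is none. On $(t_{j+1},t_j]$, \eqref{eq:busy} and \eqref{eq:work} give $\dot B_{k-j}\le Z_{k-j}$. With $H'=\nm+\max\{\Qb,\max_iQ_i(0)\}$, it follows that
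\[
B_{k-j}(t_j)\le H'+\int_{t_{j+1}}^{t_j}Z_{k-j}+\beta_{k-j-1}B_{k-j-1}(t_{j+1}),
\]
where the last term is absent for $j=k-1$.

Let $\pi_j=\beta_{k-1}\cdots\beta_{k-j}$ and $\pi_0=1$. Since $(1-\bar\beta)\sum_{j\ge i}\pi_j\le\pi_i$, we have
\[
\sum_j\pi_j(t_j-t_{j+1})\ge(1-\bar\beta)\sum_j\pi_j(t-t_{j+1}).
\]
Consequently,
\[
Q_k(t)\le B_k(t)\le\sum_{j=0}^{k-1}\pi_j\Big(H'+\int_{t_{j+1}}^{t_j}Z_{k-j}\Big)\le\sum_{j=0}^{k-1}\bar\beta^{\,j}\big(H'+\Xi_{k-j}(t)\big).
\]
Jensen's inequality, with weights $(1-\bar\beta)\bar\beta^j$, bounds $\E e^{\theta Q_k(t)}$ for $\theta=(1-\bar\beta)\theta_0$. This proves both assertions.

\emph{(ii)} Consider the minimum in \eqref{eq:M} for $\alpha=0$. The smallest index $j$ that attains it satisfies $\beta_k\cdots\beta_{j-1}>\Fm/F$, and hence $j-k<m$. Let $I$ be an interval on which the capacities of cells $k,\dots,\min\{k+m-1,K\}$ are constant. For admissible flows, $\beta_i\int_Ix_i\le\int_Ix_{i+1}+\nm$. Applying this for $k\le i<j$ gives
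\[
\int_Ix_k\le|I|\min_{j\ge k}\frac{F_j}{\beta_k\cdots\beta_{j-1}}+m\,\nm\frac F{\Fm}.
\]
These capacities switch at a long-run total rate of at most $2m\lambda$. By the ergodic theorem,
\[
\limsup_{t\to\infty}\frac1t\int_0^tx_k\le M_k(0)+2m^2\nm(F/\Fm)\lambda\quad\text{almost surely}.
\]
Instability follows from \eqref{eq:work}. \qed

\subsection{Proofs of Theorems~\ref{thm:cap} and~\ref{thm:len}}\label{app:main}

\emph{1) The case $\alpha>1-\beta$.} Proposition~\ref{prp:suf} gives $\Capa_K\ge\Fm$. It also gives stability when $p\Delta\rho^K<(\rho-1)\delta$, which is the first half of Theorem~\ref{thm:len}(i).

For instability, let $j_0$ be the first index with $\sigma_{j_0}=\sigma^*$. For $j\ge j_0$, the recursion for $T_j$ in \eqref{eq:rec} has slope $\rho$ and fixed point $\hat T=\rho H/((\rho-1)\sigma^*)$. Choose
\[
T_0=\frac{H}{(1-\beta)(q-\Fm)}+\hat T+1 .
\]
The first term is at least $\sum_{j<j_0}H/\sigma_j$. So $T_{j_0}\ge\hat T+1$, and for $j\ge j_0$ we have $T_j\ge\rho^{j-j_0}$ and $a_j\le T_0+jH/\sigma^*$. By Proposition~\ref{prp:nec}, the freeway is unstable if $K>j_0$ and
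\begin{equation}\label{eq:final}
\sigma^*\rho^{K-1-j_0}>F\Big(T_0+\frac{KH}{\sigma^*}+\frac{e^{\mu T_0}}{p\mu}\Big).
\end{equation}
For $q\in(\Fm,F)$, both $\rho-1$ and $\sigma^*$ are bounded away from zero.

If $q$ is bounded away from $\Fm$, then $j_0$ and $T_0$ are bounded. For small $\lambda$, \eqref{eq:final} then holds whenever $\lambda\rho^K\ge C$, with $C$ uniform in such $q$. This completes Theorem~\ref{thm:len}(i).

Next, fix $\lambda$ and let $q\ge\Fm+C_1/K$. Then $j_0=O(\ln K)$ and $T_0\le HK/((1-\beta)C_1)+O(1)$. For a large constant $C_1$, we get $e^{\mu T_0}=O(\rho^{K/2})$, and \eqref{eq:final} holds for all large $K$. Hence $\Capa_K\le\Fm+C_1/K$ for large $K$.

\emph{2) The case $\alpha=1-\beta$.} Theorem~\ref{thm:len}(ii) follows from Lemmas~\ref{lem:critun} and~\ref{lem:critst}. Proposition~\ref{prp:suf} gives $\Capa_K\ge\Fm$, and Lemma~\ref{lem:critun} gives $\limsup_K\Capa_K\le\Fm+6\sigma$ for every $\sigma>0$.

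\emph{3) The case $\alpha<1-\beta$.} Here $\kappa>1$. If the first cell with an incident among $k,k+1,\dots,K$ is $k+j$, the minimum in \eqref{eq:M} is $\min\{F,\kappa^j\Fm\}$. If there is no such cell, the minimum is $F$. So $M_k(\alpha)$ is at least the sum in \eqref{eq:Minf}. This sum exceeds $\Fm$ and tends to $F$ as $\lambda\to0$. Theorem~\ref{thm:pri}(i) gives Theorem~\ref{thm:cap}(ii) and Theorem~\ref{thm:len}(iii). \qed

\subsection{The equations of Jin and Amin}\label{app:orig}

The model of \cite{JA} has no separate ramp queues. For a uniform freeway, its densities $N_k$ satisfy
\[
\dot N_k=\beta x_{k-1}+r_k-x_k,\qquad x_k=\min\{S_k,(R_{k+1}-r)_+/\beta\},
\]
with $x_0=0$ and $x_K=S_K$, where $S_k$ and $R_k$ are evaluated at $N_k$. Under these equations $N_k$ can exceed $\nm$, and we regard the excess as waiting on the ramp. Precisely, let
\[
Q_1=(N_1-F/v)_+,\qquad Q_k=(N_k-\nm+r/w)_+\quad(k\ge2),
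\]
and put $n_k=N_k-Q_k$ and $u_k=r_k-\dot Q_k$. These flows are admissible. If $k\ge2$ and $Q_k>0$, then $x_{k-1}=0$ and $u_k=J_k$. Thus the proof of Proposition~\ref{prp:nec} applies with $\alpha=1$ and $\Qb=0$.

For Proposition~\ref{prp:suf}, let $e_k=\max\{d_k,b_k\}$ as before, with $b_K=0$. For $k\ge2$, put
\[
\ell_k=(F-\max\{R_k,r\})_+,\qquad b_{k-1}=\big(F-(F-\ell_k-r)/\beta\big)_+,\qquad m_k=(N_k-\nm+F/w)_+ .
\]
Convexity on $0\le\ell_k\le F-r$ gives $b_{k-1}\le\rho\ell_k$, with $\rho=F/(F-r)$. Where $m_k>0$, cell $k$ receives at most $F-\ell_k$ and discharges $F-e_k$. Elsewhere $\ell_k=0$. Hence $\dot m_k\le e_k-\ell_k$, and
\[
\int_s^tb_{k-1}\le\rho\int_s^te_k+\rho\big(Q_k(s)+F/w\big).
\]
Iterating gives \eqref{eq:crit} with $e_k$ in place of $\ell_k$ and $Z=\sum_j\rho^{j-1}d_j$. Since $\dot Q_k\le e_k-\delta$ whenever $Q_k>0$, the proof of Lemma~\ref{lem:crit} applies. The case $q<\Fm$ is handled as in Appendix~\ref{app:suf}. Therefore Theorems~\ref{thm:cap}(i) and~\ref{thm:len}(i) hold for these equations, with $\alpha=1$.

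\end{document}
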